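\documentclass[letterpaper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\N}[1]{\lVert #1\rVert}
\newcommand{\dg}{^{\circ}}

\title{The $\theta_5$-graph is a $4.481$-spanner}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the $\theta$-graph with five cones on any finite planar point set has spanning ratio at most $\sqrt5-1+\sqrt{15-2\sqrt5}\approx4.481$. The best previous upper bound was $5.70$, and the best known lower bound is $3.798$. The proof constructs a short path by induction on a norm adapted to the cones, and uses convexity to reduce the analysis to a few inequalities that can be checked by hand. We also show that the three inductive steps on which the earlier bounds rest cannot give a smaller constant.
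\end{abstract}

\section{Introduction}

Let $G$ be a graph on a finite set of points in the plane, with each edge weighted by its Euclidean length. We call $G$ a \emph{$t$-spanner} if any two vertices $a$ and $b$ are joined by a path of length at most $t\cdot|ab|$. The least such $t$ is the \emph{spanning ratio} of $G$. The book of Narasimhan and Smid~\cite{NS} gives an account of the area.

Among the oldest spanners are the $\theta$-graphs of Clarkson~\cite{Cl} and Keil~\cite{Ke}. In the $\theta_m$-graph, every vertex is the apex of $m$ equal cones, and in each cone it is joined to the vertex whose projection on the bisector is nearest. Ruppert and Seidel~\cite{RS} bounded the spanning ratio by $1/(1-2\sin(\pi/m))$ for $m\ge7$, and Bose et al.~\cite{tight} later gave sharper bounds, which are tight when $m\equiv2\pmod4$. Fewer cones require different arguments. Bonichon et al.~\cite{BGHI} showed that the $\theta_6$-graph is a $2$-spanner, and the spanning ratio of its directed version was recently found to be exactly $5$~\cite{dir6}. The worst-case spanning ratio of the $\theta_4$-graph lies between $7$~\cite{t4} and $17$~\cite{t4b}.

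The first published proof that the $\theta_5$-graph is a spanner is due to Bose, Morin, van Renssen and Verdonschot~\cite{BMRV}. They obtained the upper bound $\sqrt{50+22\sqrt5}\approx9.960$ by induction on the size of the canonical triangle of two vertices, and gave a lower bound of $\frac12(11\sqrt5-17)\approx3.798$. In 2021, Bose, Hill and Ooms~\cite{BHO} used induction on the Euclidean distance to lower the upper bound to $\sin\frac{3\pi}{10}/(\sin\frac{2\pi}5-\sin\frac{3\pi}{10})\approx5.70$. As far as we know, this has not been improved since.

In this paper we reduce the upper bound to $\sqrt5-1+\sqrt{15-2\sqrt5}<4.481$, which removes almost two thirds of the remaining gap. We keep the three inductive steps of~\cite{BMRV,BHO}: follow the edge that leaves one endpoint towards the other, or the edge that leaves the other endpoint, or both. We add two ingredients. The first is a norm that is slightly smaller in directions parallel to the bases of the canonical triangles. The second is a fourth step, a walk along the outside of an empty canonical triangle, which we use when the two edges cross.

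Both ingredients have relatives in earlier work. Hexagonal norms drive the induction in~\cite{dir6}, and empty parts of canonical triangles are used to shorten paths in~\cite{tight}. The set of good points defined below is the analogue, for our norm, of the inductive set used for continuous Yao graphs~\cite{cY}.

\section{Good neighbours}

We begin by fixing notation and defining the norm. We then identify positions of a neighbour for which a single edge, followed by induction, gives a short enough path.

Angles are measured in degrees, counter-clockwise from the positive $x$-axis, and $e_\gamma$ is the unit vector with direction $\gamma$. The five \emph{cones} $C_0^u,\dots,C_4^u$ of a point $u$ have apex $u$ and aperture $72\dg$, and the bisector of $C_i^u$ has direction $90\dg-i\cdot72\dg$. In particular, $C_1^u$ spans the directions $[-18\dg,54\dg]$ and $C_4^u$ spans $[126\dg,198\dg]$. The \emph{neighbour} of a vertex $u$ in a cone is the vertex of that cone, other than $u$, whose projection on the bisector is nearest to $u$. The $\theta_5$-graph has an undirected edge from each vertex to each of its neighbours, and $\delta(u,v)$ denotes the length of a shortest path in it. The \emph{canonical triangle} $T_{uv}$ is cut off from the cone of $u$ containing $v$ by the line through $v$ perpendicular to the bisector. Its side on this line is its \emph{base}. The direction of a base is a multiple of $36\dg$, while the directions of bisectors and cone boundaries are odd multiples of $18\dg$.

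As in~\cite{BMRV}, we assume that no line through two vertices is parallel or perpendicular to a cone boundary. Other point sets are covered by breaking ties with a sufficiently small rotation of the cones.

Our bound involves two constants,
\[
k=\sqrt{11+4\sqrt5}\qquad\text{and}\qquad K=\sec36\dg+k\tan36\dg=\sqrt5-1+\sqrt{15-2\sqrt5}.
\]
Numerical estimates use the following values, each correct to within $10^{-6}$.
\[
\begin{array}{cccccc}
k&K&\cos36\dg&\sin36\dg&\cos72\dg&\sin72\dg\\ \hline
4.465901&4.480735&0.809017&0.587785&0.309017&0.951057
\end{array}
\]
Let $\alpha_0=\arccos(k/K)\approx4.66\dg$, so that $\cos2\alpha_0=2k^2/K^2-1<0.987$. Define a norm by
\[
\N v=\max_{z\in D}\ip vz,\qquad\text{where}\quad D=\{z:\ |z|\le K\text{ and }\ip z{e_{36j}}\le k\text{ for all integers }j\}.
\]
It is invariant under rotation by $36\dg$ and under reflection in either coordinate axis.

\begin{lemma}\label{lem:norm}
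The norm has the following properties.
\begin{enumerate}
\item[(a)] $k|v|\le\N v\le K|v|$ for all $v$, and $\N v=k|v|$ if $v$ is parallel to a base.
\item[(b)] If $\gamma$ differs by at least $\alpha_0$ from every multiple of $36\dg$, then $\N{e_\gamma}=K$, and $\N v\ge K\ip v{e_\gamma}$ for all $v$.
\item[(c)] If the direction of $v$ lies between $0$ and $\pm\alpha_0$, then $\N v=K\ip v{e_{\pm\alpha_0}}$, with the same sign.
\end{enumerate}
\end{lemma}
\begin{proof}
The set $D$ lies between the discs of radius $k$ and $K$ about the origin. Together with the constraints $\ip z{e_{36j}}\le k$, this gives (a). In (b) we have $Ke_\gamma\in D$. For (c), the function $\N v-K\ip v{e_{\pm\alpha_0}}$ is non-negative, convex and positively homogeneous. It vanishes at $e_0$ and $e_{\pm\alpha_0}$, and hence between them.
\end{proof}

Consider two vertices $a$ and $b$. Rotation by $72\dg$ and reflection in a vertical line preserve the cones and the norm, so we may assume that $b-a$ has direction $\alpha\in[-18\dg,18\dg]$. Then $b\in C_1^a$ and $a\in C_4^b$. Write
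\[
b-a=x\,e_{18}+y\,e_{-18},\qquad h=x+y\cos36\dg,\qquad h'=y+x\cos36\dg,
\]
where $x,y\ge0$. The numbers $h$ and $h'$ are the heights of $T_{ab}$ and $T_{ba}$, and Lemma~\ref{lem:norm}(b) gives
\begin{equation}\label{eq:height}
\N{b-a}\ge K\max(h,h').
\end{equation}
Reflecting in a vertical line and exchanging the names of $a$ and $b$ preserves this setting. It exchanges $x$ with $y$ and $h$ with $h'$, and changes the sign of $\alpha$. Whenever we argue \emph{by symmetry}, we mean this operation.

We use the coordinates $\xi(z)=\ip{z-a}{e_{18}}$ and $\eta(z)=\ip{z-a}{e_{108}}$, along and across the bisector of $C_1^a$. Thus $\xi(b)=h$ and $\eta(b)=-y\sin36\dg$. In each of $T_{ab}$ and $T_{ba}$, we name the upper corner, the midpoint of the base, and one point of the upper side:
\begin{align*}
U&=a+h\sec36\dg\,e_{54},& M&=a+h\,e_{18},& Q&=a+(0.7x+0.1y)\,e_{54},\\
U'&=b+h'\sec36\dg\,e_{126},& M'&=b+h'e_{162},& Q'&=b+(0.7y+0.1x)\,e_{126}.
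\end{align*}
The triangle $QMU$ is contained in the triangle $abU$, and $Q'M'U'$ is contained in $abU'$.

Call a point $z$ \emph{good for $a$} if $|az|+\N{b-z}\le\N{b-a}$, and \emph{good for $b$} if $|bz|+\N{a-z}\le\N{b-a}$. Otherwise it is \emph{bad} for that endpoint. The points that are good for a given endpoint form a convex set, which contains the segment $ab$.

\begin{lemma}\label{lem:bad}
Every point of $T_{ab}$ that is bad for $a$ lies in the triangle $QMU$. Every point of $T_{ba}$ that is bad for $b$ lies in the triangle $Q'M'U'$.
\end{lemma}
\begin{proof}
By symmetry and convexity, it suffices to show that $M$, $Q$ and the lower corner of $T_{ab}$ are good for $a$. The lower half of the base contains $b$ and has length $h\tan36\dg$. So every point $z$ on it satisfies $|az|+\N{b-z}\le h\sec36\dg+kh\tan36\dg=Kh$, and is good by~\eqref{eq:height}.

Let $q=|aQ|=0.7x+0.1y$. Since $K>4$, Lemma~\ref{lem:norm}(a) and~\eqref{eq:height} show that $Q$ is good provided that
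\[
|bQ|+q/4\le\max(h,h').
\]
The left side is a convex, positively homogeneous function of $(x,y)$. The right side is linear for $x\ge y$ and for $x\le y$. Hence we need only check $(x,y)=(1,0)$, $(1,1)$ and $(0,1)$. From $|bQ|^2=|ab|^2+q^2-2q(x\cos36\dg+y\cos72\dg)$ we get $|bQ|<0.598$, $1.572$ and $0.974$, respectively. The three checks are then $0.598+0.175<1$, \ $1.572+0.2<1.809$ and $0.974+0.025<1$.
\end{proof}

On the two bases we need more precise information. The next lemma is the one that determines $k$. Let $\lambda=0.799$.

\begin{lemma}\label{lem:base}
There are numbers $r\ge\lambda h'$ and $r'\ge\lambda h$ such that the points $R=b+r\,e_{108}$ and $R'=a+r'e_{72}$ satisfy the following.
\begin{enumerate}
\item[(a)] $R$ is good for $a$ and $R'$ is good for $b$. That is, $|aR|+kr\le\N{b-a}$ and $|bR'|+kr'\le\N{b-a}$.
\item[(b)] The vector $R-R'$ is non-zero and has direction in $[-18\dg,18\dg]$.
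\item[(c)] $|aR|+|bR'|+\N{R-R'}\le\N{b-a}$.
\end{enumerate}
\end{lemma}
\begin{proof}
There are three cases, according to the direction $\alpha$ of $b-a$.

\paragraph{Case 1.} $\alpha=0$. Scale so that $|ab|=1$, and take $r=r'=3-\sqrt5>0.76>\lambda\cos18\dg$. Then
\[
|aR|^2=|bR'|^2=1+r^2-2r\cos72\dg=19-8\sqrt5=k^2(1-r)^2
\]
and $R-R'=(1-2r\cos72\dg)e_0=(2r-1)e_0$. This gives (b). Since $\N{b-a}=k$, it also gives (a) and (c), with equality.

\paragraph{Case 2.} $\alpha_0\le|\alpha|\le18\dg$. Here $\N{b-a}=K|ab|$. Take $r=\lambda h'$ and $r'=\lambda h$. The identity
\begin{equation}\label{eq:par}
h\,e_{72}-h'e_{108}=\sin36\dg\,(b-a)
\end{equation}
holds for $b-a=e_{\pm18}$, and so in general by linearity. It gives $R-R'=(1-\lambda\sin36\dg)(b-a)$, which proves (b) and reduces (c) to $|aR|+|bR'|\le\lambda K\sin36\dg\,|ab|$. Using~\eqref{eq:par} and $h^2+h'^2=(1+\cos36\dg\cos2\alpha)|ab|^2$, we find
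\begin{align*}
|aR|^2+|bR'|^2&=2|ab|^2-2\lambda\ip{b-a}{h\,e_{72}-h'e_{108}}+\lambda^2(h^2+h'^2)\\
&\le\bigl(2-2\lambda\sin36\dg+\lambda^2(1+0.987\cos36\dg)\bigr)|ab|^2<2.21\,|ab|^2.
\end{align*}
Thus $|aR|+|bR'|<\sqrt{4.42}\,|ab|<2.103\,|ab|$. As $\lambda K\sin36\dg>2.104$, this proves (c).

By symmetry, it is enough to prove (a) for $R'$. Scale so that $h=1$, and let $\tau=-\eta(b)\in[0,\tan36\dg]$. In the coordinates $(\xi,\eta)$ we have $b=(1,-\tau)$ and $R'=\lambda(\sin36\dg,\cos36\dg)$, so
\[
|bR'|\le\frac{1+|bR'|^2}2=1-\lambda\sin36\dg+\frac{\lambda^2}2+\lambda\tau\cos36\dg+\frac{\tau^2}2 .
\]
Since $|ab|=1+\tau^2/(1+\sqrt{1+\tau^2})$, it follows that
\[
K|ab|-|bR'|-k\lambda\ \ge\ 0.0629-0.6465\,\tau+\Bigl(\frac K{1+\sqrt{1+\tau^2}}-\frac12\Bigr)\tau^2 .
\]
If $\tau\le1/3$, the coefficient of $\tau^2$ exceeds $1.68$, and the right side is positive because $0.6465^2<4\cdot0.0629\cdot1.68$. If $\tau\ge1/3$, the coefficient is at least $K/\sqrt5-1/2>1.5$, and $0.0629-0.6465\,\tau+1.5\,\tau^2$ is positive at $1/3$ and increasing from there on. This proves (a).

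\paragraph{Case 3.} $0<|\alpha|<\alpha_0$. Write $b-a=v_1+v_2$, where $v_1$ has direction $0$ and $v_2$ has direction $\pm\alpha_0$. By Lemma~\ref{lem:norm}(c), $\N{b-a}=\N{v_1}+\N{v_2}$. Let $(r,r')$ be the sum of the pairs that Cases 1 and 2 provide for $v_1$ and $v_2$. The quantities $h$, $h'$, $R-a$, $R'-b$ and $R-R'$ depend linearly on $(b-a,r,r')$. Hence (b) and the lower bounds on $r$ and $r'$ carry over, and (a) and (c) follow from the triangle inequality.
\end{proof}

\section{Spanning ratio}

We first bound the length of a shortest path in terms of the norm, and then deduce the bound on the spanning ratio.

\begin{lemma}\label{lem:main}
Any two vertices $a$ and $b$ of a $\theta_5$-graph satisfy $\delta(a,b)\le\N{b-a}$.
\end{lemma}
\begin{proof}
We use induction on $\N{b-a}$, which takes finitely many values. The base case $a=b$ is trivial. For $a\ne b$ we adopt the notation of the previous section. Let $c\in T_{ab}$ be the neighbour of $a$ in $C_1^a$, and let $d\in T_{ba}$ be the neighbour of $b$ in $C_4^b$.

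If $c$ is good for $a$, then $\N{b-c}<\N{b-a}$, and induction gives $\delta(a,b)\le|ac|+\N{b-c}\le\N{b-a}$. The same argument applies if $d$ is good for $b$. So assume that $c$ is bad for $a$ and $d$ is bad for $b$. By Lemma~\ref{lem:bad}, $c$ lies in the triangle $QMU$ and $d$ lies in the triangle $Q'M'U'$. Our path will use both edges $ac$ and $bd$.

\paragraph{Case 1.} $d\in C_1^a$ or $c\in C_4^b$. By symmetry, assume that $d\in C_1^a$. The choice of $c$ then gives $\xi(c)\le\xi(d)$. Let $S=|ac|+|bd|+\N{c-d}$. It suffices to show that $S\le\N{b-a}$, since induction then applies to $c$ and $d$ and yields $\delta(a,b)\le S$. By the triangle inequality,
\[
\N{c-d}\le K\bigl(\xi(d)-\xi(c)\bigr)+k\,|\eta(d)-\eta(c)|.
\]
This lets us treat $c$ and $d$ separately.

\paragraph{Case 1a.} $\eta(c)\ge\eta(d)$. We have
\[
S\le\bigl[\,|ac|-K\xi(c)+k\eta(c)\bigr]+\bigl[\,|bd|+K\xi(d)-k\eta(d)\bigr].
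\]
The first bracket is at most $0$, because $|ac|\le\xi(c)\sec36\dg$ and $\eta(c)\le\xi(c)\tan36\dg$. The second is convex in $d$, so it is largest at $Q'$, $M'$ or $U'$. Each of these points has the form $b+t\,e_\gamma$ with $t\ge0.7y$ and $\gamma\in\{126\dg,162\dg\}$. At such a point the bracket equals
\[
Kh+ky\sin36\dg+t\bigl(1+K\cos(\gamma-18\dg)-k\sin(\gamma-18\dg)\bigr).
\]
The coefficient of $t$ is less than $-4$ for both values of $\gamma$, and $k\sin36\dg<2.8$. Hence $S\le Kh\le\N{b-a}$.

\paragraph{Case 1b.} $\eta(c)<\eta(d)$. This time
\[
S\le\bigl[\,|ac|-K\xi(c)-k\eta(c)\bigr]+\bigl[\,|bd|+K\xi(d)+k\eta(d)\bigr].
\]
Let $\mu=K\cos36\dg+k\sin36\dg$, so that $6.24<\mu<6.26$. The first bracket is convex in $c$. Its values at $Q$, $U$ and $M$ are $-(\mu-1)|aQ|$, $-(\mu-1)|aU|$ and $-(K-1)h$. Each is at most $-3.4x-0.5y$.

The upper sides of $T_{ab}$ and $T_{ba}$ meet at the point
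\[
Z=a+(x+2y\cos72\dg)\,e_{54}=b+(y+2x\cos72\dg)\,e_{126}.
\]
Since $d$ lies in $C_1^a$ and in the triangle $abU'$, it lies in the triangle $abZ$. The second bracket is convex in $d$. It is at most $x+y$ at $a$, at most $K(x+y)$ at $b$, and equal to $|bZ|+\mu|aZ|$ at $Z$. Each of these is at most $6.9x+4.9y$. Altogether, $S\le3.5x+4.4y\le Kh'\le\N{b-a}$.

\paragraph{Case 2.} $d\notin C_1^a$ and $c\notin C_4^b$. As $d$ lies in the triangle $abU'$, the direction of $d-a$ is in $(54\dg,72\dg]$. So $d$ is strictly above the line $aU$, while $c$ is on or below it. This puts the direction of $c-d$ in $(-126\dg,54\dg)$, and by symmetry in $(-54\dg,54\dg)$.

Let $W$ be the wedge of vectors with direction in $[-54\dg,54\dg]$, and define $H$ on $W$ by
\[
H(v)=\begin{cases}
K\ip v{e_{18}}-k\ip v{e_{108}}&\text{in the \emph{upper sector} }[18\dg,54\dg],\\
\N v&\text{in the \emph{middle sector} }[-18\dg,18\dg],\\
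K\ip v{e_{-18}}-k\ip v{e_{-108}}&\text{in the \emph{lower sector} }[-54\dg,-18\dg].
\end{cases}
\]
The formulas agree on the common rays, so $H$ is continuous. For any points $p$ and $p'$ with $p-p'\in W$, put $G(p,p')=|ap|+|bp'|+H(p-p')$. We will prove that
\begin{align}
G(c,d)&\le\N{b-a},\label{eq:G}\\
\delta(c,d)&\le H(c-d).\label{eq:walk}
\end{align}
Together these give $\delta(a,b)\le G(c,d)\le\N{b-a}$, as required.

\paragraph{Proof of \eqref{eq:G}.} By Lemma~\ref{lem:norm}, $H$ is piecewise smooth. Its gradient is $Ke_{\pm18}-ke_{\pm108}$ in the outer sectors, and has the form $Ke_\gamma$ with $|\gamma|\le18\dg$ in the middle sector. Each of these vectors has inner product at least $K\cos18\dg>4$ with $e_0$. Each also has positive inner product with $e_{54}$ and with $e_{-54}$, the smallest value being $K\cos36\dg-k\sin36\dg=1$. Therefore, for $v\in W$ and $t\ge0$,
\begin{equation}\label{eq:mono}
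H(v+t\,e_{\pm54})\ge H(v)\qquad\text{and}\qquad H(v+t\,e_0)\ge H(v)+4t.
\end{equation}
Starting from $(p,p')=(c,d)$, we move the two points in three stages, keeping $p-p'$ in $W$ and never decreasing $G(p,p')$.

First, move $p$ in direction $e_{54}$ until it reaches the segment $bU$. This does not decrease $|ap|$, nor, by~\eqref{eq:mono}, $H(p-p')$. The ray from $c$ in the opposite direction meets the segment $ab$, whose points are good for $a$. Since the good points form a convex set and $c$ is bad, $p$ remains bad for $a$. In the same way, move $p'$ in direction $e_{126}$ until it reaches $aU'$. This moves $p-p'$ in direction $e_{-54}$, and $p'$ remains bad for $b$. Now $p=b+s\,e_{108}$ and $p'=a+s'e_{72}$ with $s,s'\ge0$. Take $r,r',R,R'$ from Lemma~\ref{lem:base}. The segment $bR$ is good for $a$ and the segment $aR'$ is good for $b$, so $s>r$ and $s'>r'$.

Second, decrease $s$ and $s'$ by the same amount $t=\min(s-r,s'-r')$. The sum $|ap|+|bp'|$ decreases by at most $2t$. The vector $p-p'$ changes by $t(e_{72}-e_{108})=2t\cos72\dg\,e_0$, so by~\eqref{eq:mono} $H(p-p')$ increases by at least $8t\cos72\dg>2t$. By symmetry, we may now assume that $p'=R'$ and $s\ge r$.

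Third, let $X$ be the orthogonal projection of $R'$ on the line $\xi=h$, which contains $R$ and $p$. Lemma~\ref{lem:base}(b) gives $\xi(R')<h$ and $\eta(R)\le\eta(X)$. If $\eta(p)>\eta(X)$, then $p-R'$ is in the upper sector, and we move $p$ to $X$. This increases $H(p-R')$ by $k|pX|$ and decreases $|ap|$ by at most $|pX|$.

Now $p$ lies on the segment $RX$. Along this segment, $p-R'$ is in the middle sector, so $G(p,R')$ is convex in $p$. It remains to check the two endpoints. Lemma~\ref{lem:base}(c) states that $G(R,R')\le\N{b-a}$. In the coordinates $(\xi,\eta)$ we have $R'=r'(\sin36\dg,\cos36\dg)$ and $X=(h,r'\cos36\dg)$. Using $|bR'|\le\N{b-a}-kr'$, we obtain
\[
G(X,R')-\N{b-a}\ \le\ \sqrt{h^2+r'^2\cos^236\dg}+Kh-(k+K\sin36\dg)\,r'.
\]
The right side is decreasing in $r'$, and $r'\ge\lambda h$. So it is at most $(1.1908+4.4808-0.799\cdot7.0996)\,h<0$. This proves~\eqref{eq:G}.

\paragraph{Proof of \eqref{eq:walk}.} By~\eqref{eq:G}, we have $H(c-d)<\N{b-a}$. If $c-d$ is in the middle sector, \eqref{eq:walk} therefore follows by induction. Otherwise, we may assume by symmetry that $c-d$ has direction in $(18\dg,54\dg)$. Put $A=\xi(c)-\xi(d)$ and $B=\eta(c)-\eta(d)$, so that $0<B<A\tan36\dg$ and $H(c-d)=KA-kB$.

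We walk in the graph, starting at $z=d$. As long as $z\ne c$ and $c-z$ has direction in $(18\dg,54\dg)$, we replace $z$ by its neighbour in $C_1^z$. This neighbour exists because $c\in C_1^z$, and it lies in $T_{zc}\subseteq T_{dc}$. Each step increases $\xi$, and its length is at most $\sec36\dg$ times the increase. So the walk stops at a vertex $z\in T_{dc}$ with $\delta(d,z)\le(\xi(z)-\xi(d))\sec36\dg$.

We claim that $\eta(z)\ge\eta(c)$. This is clear if $z=c$. Otherwise $\xi(z)<\xi(c)$ by general position, and so $z\notin C_1^a$ by the choice of $c$. The vector $z-a=(d-a)+(z-d)$ has direction in $[-18\dg,72\dg]$, so $z$ must be strictly above the line $aU$. Hence $c-z$ has direction in $(-126\dg,54\dg)$, and in fact in $(-72\dg,54\dg)$, as $\xi(z)<\xi(c)$. Since the walk stopped, this direction lies in $(-72\dg,18\dg]$, which proves the claim.

Thus $z$ lies in the triangle $\{w\in T_{dc}:\eta(w)\ge\eta(c)\}$. Consider the convex function
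\[
g(w)=(\xi(w)-\xi(d))\sec36\dg+\N{c-w}
\]
at the three corners of this triangle. At the upper corner of $T_{dc}$, its value is
\[
A\sec36\dg+k(A\tan36\dg-B)=KA-kB.
\]
At $c$ its value is $A\sec36\dg$, which is smaller. At the point of the upper side of $T_{dc}$ with $\eta=\eta(c)$, its value is
\[
B\cot36\dg\sec36\dg+K(A-B\cot36\dg)=KA-kB.
\]
Hence $g(z)\le H(c-d)$. In particular $\N{c-z}<\N{b-a}$, so induction applies to $z$ and $c$ and gives $\delta(c,d)\le g(z)\le H(c-d)$.
\end{proof}

The main result is now immediate.

\begin{theorem}\label{thm:main}
The spanning ratio of every $\theta_5$-graph is at most $K=\sqrt5-1+\sqrt{15-2\sqrt5}\approx4.481$.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:main} and~\ref{lem:norm}(a), $\delta(a,b)\le\N{b-a}\le K|ab|$ for all vertices $a$ and $b$.
\end{proof}

\section{Lower bound on the inductive approach}

One might hope to do better by replacing our norm with another function. We show that this cannot succeed with the three steps of~\cite{BMRV,BHO}. For distinct vertices $a$ and $b$, let $c$ again be the neighbour of $a$ in $T_{ab}$, and $d$ the neighbour of $b$ in $T_{ba}$.

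\begin{theorem}\label{thm:limit}
Let $f\colon\mathbb R^2\to[0,\infty)$ be continuous, positively homogeneous, and invariant under the symmetries of the cones. Suppose that
\[
\min\bigl\{|ac|+f(b-c),\ \ |bd|+f(a-d),\ \ |ac|+|bd|+f(c-d)\bigr\}\le f(b-a)
\]
for all distinct vertices $a$ and $b$ of every $\theta_5$-graph. Then $f(e_0)\ge k$ and $f(e_{18})\ge K$.
\end{theorem}
\begin{proof}
Each configuration below is a limit of point sets in general position in which $c$ and $d$ are the stated neighbours, so the hypothesis applies to it by continuity. Two-point sets give $f(v)\ge|v|$. Three-point sets with $c=d=Z$, the point from Case 1b above, then give $f(b-a)\ge|aZ|+|Zb|=(1+2\cos72\dg)(x+y)$. Hence $f(v)\ge1.6|v|$ for all $v$. Note also that $f(e_{36j})=f(e_0)$ for all $j$.

Let $b-a=e_0$, and let $c=R$ and $d=R'$ as in Case 1 of Lemma~\ref{lem:base}, with $r=3-\sqrt5$. The first two terms of the minimum equal $k(1-r)+rf(e_0)$, and the third equals $2k(1-r)+(2r-1)f(e_0)$. Each of them is at most $f(e_0)$ only if $f(e_0)\ge k$.

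Next let $b-a=e_{18}$, $c=a+\sec36\dg\,e_{-18}$ and $d=b+e_{126}$. The first term is $\sec36\dg+f(e_0)\tan36\dg\ge K$. The second is $1+2f(e_0)\sin36\dg>K$. Since $|cd|>1.7$, the third exceeds $\sqrt5+1.6\cdot1.7>K$. Hence $f(e_{18})\ge K$.
\end{proof}

The walk in the proof of Lemma~\ref{lem:main} does not avoid this obstacle. It is used only when $c-d$ is a non-zero vector in the upper or lower sector, which happens in none of these configurations.

\section{Conclusions}

Together with the lower bound of~\cite{BMRV}, Theorem~\ref{thm:main} places the worst-case spanning ratio of the $\theta_5$-graph between $3.798$ and $4.481$. The exact value remains open. Theorem~\ref{thm:limit} limits a method of proof, and is not a lower bound on the spanning ratio itself. It does suggest where to look next: in the trapezoid that forces $f(e_0)\ge k$, our analysis allows the pairs $(c,b)$, $(a,d)$ and $(c,d)$ to be in their worst case simultaneously. An argument that accounts for the interaction between these pairs could lower the bound further.

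Like the earlier proofs, ours grows the path from both ends. It therefore leaves open the question, raised in~\cite{BMRV}, of whether the $\theta_5$-graph admits a competitive local routing algorithm.

\end{document}
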